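\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sg}{\operatorname{sign}}

\title{The converse of the rigidity theorem for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the genera of oriented manifolds which are rigid on one given compact homogeneous space $G/H$ or, equivalently, multiplicative in the fibrations with fiber $G/H$. We prove that such a genus, if it does not vanish on $G/H$, is an elliptic genus of Ochanine. Moreover, it is the signature up to scale unless $G/H$ is spin. Thus the rigidity theorems for the signature and for the elliptic genus have a converse on each homogeneous space separately, for every compact connected Lie group $G$. As a consequence we determine, up to nilpotent elements, the rational cobordism ring with $[G/H]$ inverted modulo the multiplicativity relations. Two constructions mark the limits of the theorem. Odd theta functions of arbitrary genus define rigid genera which vanish on certain real flag manifolds, and the complex flag manifold $U(3)/T^3$ carries a non-vanishing rigid complex genus which is not a Krichever genus.
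\end{abstract}

\tableofcontents

\section{Introduction}

A Hirzebruch genus is rigid on a manifold with a group action if its equivariant extension is constant. The signature is rigid on all oriented manifolds~\cite{AH}, and the elliptic genus of Ochanine~\cite{Och} is rigid on spin manifolds~\cite{BT}. On a homogeneous space of positive Euler characteristic the localization formula turns rigidity into a functional equation built from the roots of the group~\cite{BH, BPR}. Buchstaber and Terzi\'c~\cite{BuTe} used this equation to derive the rigidity of several known genera from representation theory. In this paper we treat the inverse problem, which is to find the genera that are rigid on a given homogeneous space.

This problem goes back to the characterization of the signature by Borel and Hirzebruch~\cite{BH}, and it has been solved for particular fibers. Multiplicativity for the fiber $\C P^2$ characterizes the signature, while the fiber $\C P^3$ leads to the elliptic genus, see~\cite{Och} and~\cite[\S 4.6]{HBJ}. Kreck and Stolz~\cite{KS} obtained the elliptic genus from the fiber $\HH P^2$. For the Cayley plane McTague~\cite{McT} found exactly the elliptic genus and the Witten genus, which vanishes on this fiber; see also~\cite{De}. For complex genera the equation was solved on $\C P^{n-1}$, $n\leq 6$, by Bunkova~\cite{Bun}. Buchstaber and Panov~\cite[Theorem 9.7.13]{BP} proved that a complex genus which is rigid and nonzero on $S^6$ is a Krichever genus~\cite{Kr}; see also~\cite{Ch}. These results rest on calculations specific to the fiber, which show that a solution depends on few parameters.

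We solve the problem for all compact homogeneous spaces at once, for the genera of oriented manifolds which do not vanish on the space. The only solutions are the signature and, in the spin case, the elliptic genus. Some condition of non-vanishing is needed, since on many homogeneous spaces every genus given by an odd series is rigid and equal to zero~\cite[Section 4]{BuTe}. We do not classify the vanishing solutions, but we show that they include theta functions of every genus.

Our proof does not compute the coefficients of the series $f$ which defines the genus. We show that $1/f$ is a meromorphic function on the plane and then study its zeros. Placing simple roots at a zero, in order to remove terms from a sum over the Weyl group, is a device of Macdonald~\cite{Mac}, and our chains of zeros resemble the wheel conditions for shuffle algebras~\cite{FO}. The key observation is that the simple pole of $1/f$ at the origin allows every chain of three points to be prolonged indefinitely. A long chain would make the genus vanish. So there is no chain of three points, and this leads to the relation $f(t)f(t+z)=\mathrm{const}$ which characterizes the elliptic sine.

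The paper is organized as follows.

In Section 2 we recall the rigidity equation, state the main theorem and derive its consequence for the cobordism ring.

Section 3 shows that a formal solution converges and extends to a meromorphic function of finite order.

Section 4 is devoted to the zeros of this function. Here we use the classification of the maximal subgroups of maximal rank.

In Section 5 we prove a growth estimate for the groups $G_2$, $F_4$ and $E_8$, where the simple argument available for the other groups does not apply.

Section 6 completes the proof of the main theorem.

In Section 7 we construct the two families of rigid genera mentioned in the abstract.

\section{Rigidity and multiplicativity of a Hirzebruch genus}
We refer to~\cite{HBJ} and~\cite{BP} for the background on genera.

\subsection{The rigidity equation.}
Put $\Omega=\Omega^{SO}_{*}\otimes\Q$. The genera $\LLL_f:\Omega\to\C$ correspond to the odd formal series $f(t)=t+\ldots\in\C[[t]]$, the characteristic series being $t/f(t)$. Throughout we write
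\[
F=1/f .
\]
The genus is {\it elliptic} if $(f')^2=1-2\delta f^2+\epsilon f^4$ for some $\delta,\epsilon\in\C$. We call it a {\it scaled signature} if $f(t)=\tanh(ut)/u$ with $u\neq 0$. In that case it is elliptic and $\LLL_f(X)=u^{\dim X/2}\sg(X)$.

Let $G$ be a compact connected Lie group with a maximal torus $T^l$, let $H$ be a closed connected subgroup, and let $M=G/H$ be oriented. Integrating the characteristic class of $\LLL_f$ along the fibers of $ET^l\times_{T^l}M\to BT^l$ we obtain the equivariant genus $\Phi(x)$. It is a formal power series on the complexified Lie algebra of $T^l$, and $\Phi(0)=\LLL_f(M)$. The genus is {\it rigid} on $M$ if $\Phi$ is constant. It is {\it multiplicative} for $M$ if $\LLL_f(E)=\LLL_f(M)\LLL_f(X)$ for every bundle $M\to E\to X$ with structure group $G$ over a closed oriented manifold $X$.

These two properties are well known to be equivalent. Indeed, $\LLL_f(E)$ is the integral over $X$ of the characteristic class of $X$ times the pullback of $\Phi$, so rigidity implies multiplicativity. Conversely, suppose that $x_1^{k_1}\cdots x_l^{k_l}$ is a monomial of the least positive degree in $\Phi$. Its coefficient is $\LLL_f(E)-\LLL_f(M)\LLL_f(X)$ for the standard $T^l$-bundle over $X=\prod\C P^{k_i}$.

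If $\rk H<\rk G$, the torus has no fixed points and $\Phi=0$. Otherwise we may assume $T^l\subset H$. Let $R$ and $W$ be the root system and the Weyl group of $G$, and let $S\subset R$ and $W_H$ be those of $H$. The subsystem $S$ is closed: if the sum of two of its roots is a root, it belongs to $S$. Let $\dim M=2n$, and let $\beta_1,\ldots,\beta_n$ be the complementary roots, with signs compatible with the orientation. The localization formula~\cite{BH, BuTe} reads
\begin{equation}\label{loc}
\Phi=\sum_{w\in W/W_H}\Phi_w,\qquad
\Phi_w(x)=\prod_{i=1}^nF(w\beta_i(x))=\pm\prod_{\beta\in R^+\setminus wS}F(\beta(x)),
\end{equation}
where $R^+$ is a system of positive roots.

\subsection{The main theorem.}

\begin{thm}\label{main}
Let $G$ be a compact connected Lie group and $H\neq G$ a closed connected subgroup, and put $M=G/H$. For a genus $\LLL_f:\Omega\to\C$ with $\LLL_f(M)\neq 0$ the following conditions are equivalent:
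\begin{enumerate}
\item $\LLL_f$ is multiplicative for $M$;
\item $\LLL_f$ is rigid on $M$;
\item either $\LLL_f$ is a scaled signature, or $M$ is spin and $\LLL_f$ is elliptic.
\end{enumerate}
\end{thm}

The implication $(3)\Rightarrow(2)$ is given by the rigidity theorems~\cite{AH, BT}. The new part is $(2)\Rightarrow(3)$.

Denote by $I_M\subset\Omega$ the ideal generated by the classes $[E]-[M][X]$, taken over all bundles as above.

\begin{cor}\label{ring}
If $\sg(M)=0$, then every genus which is rigid on $M$ vanishes on $M$, and some power of $[M]$ lies in $I_M$. If $\sg(M)\neq 0$, then the quotient of $(\Omega/I_M)\big[[M]^{-1}\big]$ by its nilradical is
\begin{itemize}
\item $\Q[\delta,\epsilon^{\pm1}]$, by means of the elliptic genus, if $M$ is spin;
\item $\Q[u^{\pm 2}]$, by means of the signature, if $M$ is not spin.
\end{itemize}
\end{cor}
\begin{proof}
By a theorem of Hirzebruch and Slodowy~\cite{HS}, the elliptic genus of a homogeneous spin manifold $M$ equals $\epsilon^{\dim M/8}\sg(M)$. Theorem~\ref{main} therefore lists all homomorphisms from $(\Omega/I_M)[[M]^{-1}]$ to $\C$. There are none if $\sg(M)=0$. Otherwise they all factor through the indicated ring, which is reduced. The map onto that ring is surjective, because $\C P^2\mapsto\delta$ and $\HH P^2\mapsto\epsilon$. It remains to note that every prime ideal of a countable $\Q$-algebra is the kernel of a homomorphism to $\C$.
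\end{proof}

\begin{ex}
Each of the spaces $\HH P^{2k}$, $G_2/SO(4)$ and $F_4/Spin(9)$ is spin and has signature $\pm1$. So each of them alone characterizes the elliptic genera with $\epsilon\neq0$. Each $\C P^{2k}$ characterizes the scaled signatures.
\end{ex}

\subsection{Generalities.}\label{gen}
Assume condition (2) of Theorem~\ref{main}. Then $\rk H=\rk G$. Since $H$ contains the center of $G$, we may take $G$ semisimple and simply connected. The space $M$ is then a product of homogeneous spaces of simple groups, and $\Phi$ is the product of their equivariant genera, in independent variables. Each factor is therefore a nonzero constant. Until the last step of the proof we assume that
\begin{equation}\label{eq}
R\ \text{is irreducible},\qquad S\neq R,\qquad \sum_{w\in W/W_H}\Phi_w=c\neq0 .
\end{equation}
Replacing $x$ by $-x$ we see that $n$ is even. Also $S\neq\emptyset$, since otherwise $\Phi_w=\det(w)\Phi_e$ and the sum vanishes.

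We say that a root {\it occurs} if it lies outside some $wS$. Fix a root $\theta$ of the greatest length among those which occur, and let $\theta^\vee$ be its coroot. Then $\beta(\theta^\vee)\in\{0,\pm1\}$ for every root $\beta\neq\pm\theta$ which occurs.

For a root $\beta$ let $p_\beta$ be the sum of those $\Phi_w$ for which $\beta\notin wS$. Then $p_{-\beta}=p_\beta$ and $p_{v\beta}(x)=p_\beta(v^{-1}x)$ for $v\in W$. Let $n'>0$ be the number of roots in $R^+\setminus S$ having the same length as $\theta$. Counting the factors in~\eqref{loc} we get
\begin{equation}\label{euler}
\sum_{\beta\in R^+\cap W\theta}p_\beta=n'c .
\end{equation}
Hence $p_\theta\neq0$. So the rigidity equation can be written as
\begin{equation}\label{UV}
F(\theta(x))\,U(x)+V(x)=c,\qquad U\neq0,
\end{equation}
where $U=p_\theta/F(\theta)$ and $V=c-p_\theta$ are polynomials in the $F(\beta(x))$ with $\beta\neq\pm\theta$. Explicitly, $V$ is the sum of the $\Phi_w$ with $\theta\in wS$.

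\section{Analytic continuation of a rigid genus}

\subsection{Convergence.}

\begin{lem}\label{ade}
The series $F$ satisfies a nontrivial algebraic differential equation with constant coefficients.
\end{lem}
\begin{proof}
Suppose not. We claim that for pairwise non-proportional linear forms $\ell_1,\ldots,\ell_k$ the series $F^{(i)}(\ell_j(x))$, $i\geq0$, $j\leq k$, are algebraically independent. This contradicts~\eqref{eq}, which is a polynomial relation with nonzero constant term.

We argue by induction on $k$. Let $K$ be the field generated by the series with $j<k$. Choose $v\in\ker\ell_k$ with $\ell_j(v)\neq0$ for $j<k$. The derivation $\partial_v$ preserves $K$ and sends $F^{(i)}(\ell_j)$ to $\ell_j(v)F^{(i+1)}(\ell_j)$. By looking at the highest derivative present in an element of $K$, we see that $\partial_v$ annihilates only the constants in $K$. Now take a polynomial relation over $K$ among the $F^{(i)}(\ell_k)$, with the least number of monomials and with one coefficient equal to $1$. Applying $\partial_v$ gives a shorter relation. So all the coefficients are constant, contrary to our supposition.
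\end{proof}

Maillet's theorem (see~\cite{Mal}) states that the coefficients of a formal solution of a nontrivial algebraic differential equation are bounded by $C^k(k!)^s$ for some $C$ and $s$. We combine it with the following fact.

\begin{lem}\label{conv}
Let $y=\sum y_kt^k$ be a formal Laurent series with $|y_k|\leq C^k(k!)^s$ for $k\geq1$. Assume that $y(t)$ belongs to the field $\C(y(q_1t),\ldots,y(q_dt))$, where $0<|q_i|\leq q<1$. Then $y$ converges.
\end{lem}
\begin{proof}
Suppose that $y$ diverges. The numbers $g_k=\frac1k\log|y_k|$ are then unbounded from above, and $g_k\leq O(\log k)$. Put
\[
h_k=\max_{j\geq1}\big(g_j-(\sqrt j-\sqrt k\,)^+\big),\qquad k\geq1 .
\]
Then $h_k\geq g_k$, $h_k\to\infty$ and $0\leq h_{k+1}-h_k\leq\sqrt{k+1}-\sqrt k$. If the maximum for $h_k$ is attained at $j$, then $g_j\geq h_k$. Moreover $h_j=g_j$, because $(\sqrt i-\sqrt k)^+\leq(\sqrt i-\sqrt j)^++(\sqrt j-\sqrt k)^+$. So $h_j=g_j$ for infinitely many $j$.

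Put $M_0=1$ and $M_k=e^{kh_k}$. We have
\[
M_jM_k\leq M_{j+k},\qquad M_k^{1/k}\to\infty,\qquad (M_{k+1}/M_k)^{1/k}\to1 .
\]
For a Laurent series $z=\sum z_kt^k$ put $\tau(z)=\limsup_{k\to\infty}(|z_k|/M_k)^{1/k}$. Then $\tau(y)=1$ and $\tau(y(q_it))\leq q$. It suffices to prove that the series with $\tau\leq q$ form a field.

For $\rho>0$ the power series with $\sum|z_k|\rho^{-k}/M_k<\infty$ form a Banach algebra, in which the polynomials are dense and $\|t^k\|^{1/k}\to0$. Its only character is $z\mapsto z_0$, so every element with $z_0\neq0$ is invertible. The intersection of these algebras over $\rho>q$ consists of the power series with $\tau\leq q$. Since multiplication by $t^{\pm1}$ does not change $\tau$, the assertion follows.
\end{proof}

For a meromorphic function $F$ we use the Nevanlinna functions~\cite{Hay}
\[
m(r)=m(r,F),\quad \mu(r)=m(r,1/F),\quad N(r)=N(r,F),\quad N_0(r)=N(r,1/F).
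\]
Thus $m$ and $\mu$ are the mean values of $\log^+|F|$ and $\log^+|1/F|$ on the circle $|t|=r$, while $N$ and $N_0$ count the poles and the zeros. The characteristic is $T(r)=m(r)+N(r)=\mu(r)+N_0(r)+O(1)$.

\begin{prop}\label{mero}
The series $F$ is the expansion of a meromorphic function on $\C$, and $T(2r)=O(T(r))$. In particular, $F$ has finite order.
\end{prop}
\begin{proof}
Choose a generic point $x_0$ close to $\theta^\vee/2$ with $\theta(x_0)=1$. Then $0<|\beta(x_0)|\leq2/3$ for all roots $\beta\neq\pm\theta$ which occur. Also $U(tx_0)\neq0$, because the lowest homogeneous component of $U$ does not vanish at $x_0$. By~\eqref{UV},
\[
F(t)=\big(c-V(tx_0)\big)/U(tx_0),
\]
and the right hand side is a rational function of the series $F(\beta(x_0)t)$. Lemma~\ref{ade}, Maillet's theorem and Lemma~\ref{conv} show that $F$ converges. The same formula continues $F$ meromorphically from any disc $|t|<r$ to the disc $|t|<3r/2$. It also gives $T(r)=O(T(2r/3))$.
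\end{proof}

From now on~\eqref{eq} is an identity between meromorphic functions. Since $F$ has finite order, the lemma on the logarithmic derivative~\cite{Hay} gives
\begin{equation}\label{lld}
m(r,F^{(i)}/F)=O(\log r),\qquad i\geq1 .
\end{equation}

\subsection{Restriction to a line.}
The following estimate is a special case of one in~\cite{Mo}.

\begin{lem}\label{moh}
Assume that $P(F,F',\ldots,F^{(k)})$ is a nonzero constant, where $P$ is a polynomial without constant term. Then the zeros of $F$ have multiplicity at most $k$, and $\mu(r)=O(\log r)$.
\end{lem}
\begin{proof}
The first assertion is clear. Where $|F|\leq1$, the equation bounds $|1/F|$ by a polynomial in the quantities $|F^{(i)}/F|$. Now apply~\eqref{lld}.
\end{proof}

\begin{prop}\label{line}
The assumption of Lemma~\ref{moh} holds if $R$ is not of type $G_2$, $F_4$, $E_8$. It also holds if $R=F_4$ and $S$ contains all long roots.
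\end{prop}
\begin{proof}
There is a vector $\lambda\neq0$ with $\beta(\lambda)\in\{0,\pm1\}$ for all roots which occur. In the first case we take a minuscule coweight, and in the second the coroot of a long root. Put $x=t\lambda+\varepsilon y$ in~\eqref{eq}, with $y$ regular, and take the coefficient of $\varepsilon^0$. A factor with $\beta(\lambda)=0$ is a Laurent series in $\varepsilon$ with constant coefficients. The coefficients of any other factor are multiples of the $F^{(i)}(t)$.

Since $R$ is irreducible, no proper closed subsystem contains all roots with $\beta(\lambda)\neq0$. So every $\Phi_w$ has a factor of the second kind, and we obtain the required equation.
\end{proof}

\section{The zeros of a rigid genus}
Denote by $\Delta(t)$ the order of $F$ at the point $t$, positive at zeros and negative at poles. The function $\Delta$ is even and $\Delta(0)=-1$.

\subsection{Chains of zeros.}
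We call a sequence $s_1,s_2,\ldots$ of complex numbers, not necessarily distinct, a {\it chain} if each $s_{j+1}$ is a zero of the function
\[
K_j(t)=\prod_{i\leq j}F(t-s_i).
\]

\begin{lem}\label{chain}
If $z$ is a zero of $F$ and $F(t)F(t+z)$ has a zero, then there is an infinite chain.
\end{lem}
\begin{proof}
The points $0$, $-z$ and a zero of $F(t)F(t+z)$ form a chain. Let $s_1,\ldots,s_j$ be a chain with $j\geq3$. The sum of the orders of $K_j$ at the points $s_1,\ldots,s_j$ is
\[
\sum_{i,k\leq j}\Delta(s_k-s_i)=-j+2\sum_{k=2}^{j}\sum_{i<k}\Delta(s_k-s_i)\geq-j+2(j-1)>0 .
\]
So one of these points is a zero of $K_j$, and we take it for $s_{j+1}$.
\end{proof}

A {\it Levi subsystem} is the intersection of $R$ with a linear subspace. It is {\it of type $A$} if all its components are of type $A$. We write the roots of a component $A_k$ as $e_i-e_j$, where $1\leq i,j\leq k+1$.

\begin{lem}\label{flat}
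Let $L$ be a Levi subsystem of type $A$. For each component $A_k$ choose a chain $s_1,\ldots,s_{k+1}$. Let $\Pi$ be the affine subspace defined by the equations $(e_i-e_j)(x)=s_i-s_j$ for all the components. Then
\[
\sum_{wS\supset L}\Phi_w=c\qquad\text{on }\Pi .
\]
In particular, some $wS$ contains $L$.
\end{lem}
\begin{proof}
A root outside $L$ is not constant on $\Pi$, so the terms of the sum are meromorphic on $\Pi$. We use induction on the rank of $L$, the case $L=\emptyset$ being~\eqref{eq}.

Let $L'$ be obtained from $L$ by removing the roots $\pm(e_{k+1}-e_i)$, $i\leq k$, from one component. Then $\Pi$ is a hyperplane in the corresponding subspace $\Pi'$. Put $t=(e_{k+1}-e_1)(x)+s_1$. On $\Pi'$ we have $(e_{k+1}-e_i)(x)=t-s_i$, and $\Pi$ is given by $t=s_{k+1}$.

Suppose that $wS$ contains $L'$ but not $L$. Being closed, it contains none of the removed roots. Hence on $\Pi'$ the term $\Phi_w$ is $\pm K_k(t)$ times a product over roots outside $L$. The first factor vanishes on $\Pi$, and the second is holomorphic at a generic point of $\Pi$. So these terms disappear when we restrict from $\Pi'$ to $\Pi$.
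\end{proof}

\subsection{Subgroups of maximal rank.}
A tilde marks a subsystem which consists of short roots.

\begin{lem}\label{levi}
Let $S\neq R$ be a closed subsystem of an irreducible root system $R$. There is a Levi subsystem of type $A$ which is contained in no $wS$, unless $(R,S)$ is one of the pairs
\[
(G_2,\,A_1\tilde A_1),\qquad (F_4,\,A_2\tilde A_2),\qquad (E_6,\,A_5A_1).
\]
\end{lem}
\begin{proof}
The maximal closed subsystems are classified in~\cite{BS}. Apart from the three stated ones they are listed below, each with a suitable $L$. In the rows $B_l$, $C_l$, $D_l$ the subsystem $A_{l-1}$ in the last column is $\{e_i-e_j\}$, and $1\leq i<l$ in the middle column.
\[
\begin{array}{c|c|c}
R&S&L\\ \hline
A_l&\text{any}&A_l\\
B_l&D_iB_{l-i}\ ;\ \ D_l&A_{l-1}\ ;\ \ \{\pm e_l\}\\
C_l&C_iC_{l-i}\ ;\ \ A_{l-1}&A_{l-1}\ ;\ \ \{\pm2e_l\}\\
D_l&D_iD_{l-i}\ ;\ \ A_{l-1}&A_{l-1}\ ;\ \ \{\pm e_{l-1}\pm e_l\}\\
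G_2&A_2&\tilde A_1\\
F_4&B_4\ ;\ \ A_1C_3&\tilde A_2\ ;\ \ A_2\\
E_6&D_5,\ A_2A_2A_2&A_5\\
E_7&E_6,\ D_6A_1,\ A_5A_2\ ;\ \ A_7&A_6\ ;\ \ A_3A_2A_1\\
E_8&D_8,\ A_8\ ;\ \ A_4A_4\ ;\ \ E_6A_2,\ E_7A_1&A_4A_2A_1\ ;\ \ A_7\ ;\ \ A_4A_3
\end{array}
\]
In the classical rows a conjugate of $A_{l-1}$ links all the coordinates, while the subsystem $S$ divides them into two groups. The other classical entries are immediate. In the exceptional rows there is no embedding of $L$ in $S$ which preserves the lengths of roots. For $A_6\subset E_6$ and $A_4A_3\subset E_7$ this follows by comparing the determinants of the root lattices. In the remaining cases it follows by comparing ranks, lengths, or the number of coordinates needed.

Finally, consider a proper subsystem of one of the three exceptions. It does not contain both of the following Levi subsystems: $A_1$ and $\tilde A_1$ in $G_2$; $A_2$ and $\tilde A_2$ in $F_4$; $A_5$ and $A_4A_1$ in $E_6$.
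\end{proof}

\begin{prop}\label{zeros}
For every zero $z$ of $F$ the function $F(t)F(t+z)$ has no zeros, that is,
\begin{equation}\label{Z}
\Delta(t)+\Delta(t+z)\leq0\qquad\text{for all }t .
\end{equation}
If $R=G_2$, this function is constant.
\end{prop}
\begin{proof}
Outside the three exceptional pairs, \eqref{Z} follows at once from Lemmas~\ref{chain}, \ref{flat} and~\ref{levi}. We treat the exceptions, noting that any zero of $F$ gives a chain for a component $A_1$.

{\bf 1.} Let $R=G_2$. Since $n$ is even and $S\neq\emptyset$, we necessarily have $S=A_1\tilde A_1$. Let $\alpha$ be the short and $\beta$ the long simple root. The only conjugate of $S$ containing $\beta$ is $\{\pm\beta,\pm(2\alpha+\beta)\}$. Apply Lemma~\ref{flat} with $\beta(x)=z$, and put $t=\alpha(x)$ and $g(t)=F(t)F(t+z)$. We find that $g(t)g(3t+z)$ is a nonzero constant. So $g$ is invariant under the square of the map $t\mapsto3t+z$. The inverse of this map is a contraction, hence $g$ is constant.

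{\bf 2.} Let $(R,S)=(F_4,A_2\tilde A_2)$. Consider the Levi subsystem $B_2=\{\pm e_1,\pm e_2,\pm e_1\pm e_2\}$, and apply Lemma~\ref{flat} with $e_1(x)=z$. In $A_2\tilde A_2$ a short root is orthogonal to the long roots and to no short root. So a subsystem $wS$ containing $e_1$ meets $B_2$ only in $\pm e_1$. With $t=e_2(x)$, every remaining term is $F(t)F(t+z)F(t-z)$ times a product over roots outside $B_2$. The first product has order $2\Delta(z)-1>0$ at $t=0$, which gives $c=0$. So in this case $F$ has no zeros.

{\bf 3.} Let $(R,S)=(E_6,A_5A_1)$, and suppose that~\eqref{Z} fails for some zero. By Lemma~\ref{chain} we may apply Lemma~\ref{flat} to $L=A_5$. Only one conjugate of $S$ contains $L$. The $20$ positive roots outside it have coefficient $1$ at the simple root which is not in $L$. So some product $\prod_{j=1}^{20}F(t+b_j)$ is a nonzero constant, and
\begin{equation}\label{bal}
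\sum_{j=1}^{20}\Delta(t+b_j)=0\qquad\text{for all }t .
\end{equation}

Now let $z$ be any zero. Apply Lemma~\ref{flat} to the three outer simple roots of the Levi subsystem $D_4$, giving each of them the value $z$. Let $t$ be the value of the central root. Every $wS$ is the set of roots in the kernel of a homomorphism from the root lattice to $\Z/2$, and it does not contain $D_4$. So if it contains the outer roots, it contains the highest root of $D_4$ and none of the eight roots with central coefficient $1$. Every remaining term is thus $F(t)F(t+z)^3F(t+2z)^3F(t+3z)$ times a product over roots outside $D_4$. As $c\neq0$, we get
\[
\Delta(t)+3\Delta(t+z)+3\Delta(t+2z)+\Delta(t+3z)\leq0\qquad\text{for all }t .
\]
Add these inequalities at the points $t+b_j$. By~\eqref{bal} the sum is zero, so equality holds everywhere. Hence $(-1)^k\Delta(t+kz)$ is a polynomial in $k\in\Z$. By Proposition~\ref{line} and Lemma~\ref{moh} the function $\Delta$ is bounded from above, so this polynomial is constant. Thus $\Delta(t)+\Delta(t+z)=0$ for every zero $z$, contrary to our supposition.
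\end{proof}

\begin{cor}\label{count}
We have $N_0(r)=O(r^2)$ and $m(r)\leq\mu(r)+O(\log r)$.
\end{cor}
\begin{proof}
By~\eqref{Z} with $t=0$, all zeros are simple. If $\zeta$ and $z$ are zeros, then so is $-z$, and $\zeta\pm z$ are poles. The nonzero poles are bounded away from the origin, so distinct zeros are at a distance bounded from below. This gives the first estimate.

Since $m-\mu=N_0-N+O(1)$, the second estimate is clear if there are no zeros. Otherwise fix a zero $z$ and put $\phi(t)=\log^+(r/|t|)$. Each pole has at most one representation as $\zeta+z$ and at most one as $\zeta-z$. Hence
\[
N_0(r)-N(r)\leq\sum_{|\zeta|>2|z|}\Big(\phi(\zeta)-\frac{\phi(\zeta+z)+\phi(\zeta-z)}2\Big)+O(\log r),
\]
the sum being over the zeros. A summand is $O(|\zeta|^{-2})$ if $|\zeta|<r-|z|$, and it vanishes if $|\zeta|>r+|z|$. The remaining $O(r)$ summands are $O(1/r)$ each. The total is $O(\log r)$.
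\end{proof}

\section{The groups $G_2$, $F_4$ and $E_8$}
These groups have no minuscule coweight, so the restriction of~\eqref{eq} to a line involves $F(2t)$ together with $F(t)$. We nevertheless obtain the growth estimate of Lemma~\ref{moh}. The method is close in spirit to the inequalities of Milloux and Hayman, see~\cite[Chapter 3]{Hay}.

\subsection{The grading by a long root.}
Let $R$ be $G_2$, $F_4$ or $E_8$, and exclude the case covered by Proposition~\ref{line}. Then $\theta$ is a long root. The subsystem $S$ also contains a long root. Otherwise it would be $\tilde A_1$ in $G_2$, or $\tilde A_1$ or $\tilde A_2$ in $F_4$, and $n$ would be odd.

Let $R_1$ be the set of roots with $\beta(\theta^\vee)=1$. It consists of $a$ pairs $\{\beta,\theta-\beta\}$, where $a=2$, $7$, $28$ respectively. For $x=t\theta^\vee+y$ with $\theta(y)=0$, the equation~\eqref{UV} becomes
\begin{equation}\label{UV2}
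F(2t)\,U(t,y)+V(t,y)=c .
\end{equation}
Here $U$ and $V$ are polynomials in the functions $F(t+\beta(y))$, $\beta\in R_1$, of degree at most one in each of them. Their coefficients depend only on $y$.

\begin{lem}\label{degrees}
The monomials of $U$ have degrees between $a$ and $\kappa$, and those of $V$ have degrees at least $b$, where
\[
\begin{array}{l|ccc}
&a&b&\kappa\\ \hline
G_2&2&4&4\\
F_4&7&10&14\\
E_8,\ S\neq D_8,\,E_7A_1&28&36&56\\
E_8,\ S=D_8\ \text{or}\ E_7A_1&28&24&28
\end{array}
\]
\end{lem}
\begin{proof}
The term $\Phi_w$ has degree $2a-\#(R_1\cap wS)$. If $\theta\notin wS$, then $wS$ contains at most one root from each pair. In the last row it contains exactly one, since $wS$ is cut out by a homomorphism from the root lattice to $\Z/2$. This proves the assertion about $U$.

If $\theta\in wS$, then $\#(R_1\cap wS)=2h^\vee-4$, where $h^\vee$ is the dual Coxeter number of the component of $wS$ containing $\theta$. For $G_2$ this component is $A_1$. For $F_4$ it is not $D_4$ or $B_4$, as $\theta$ occurs. It is not $B_3$ either, for then $S=B_3$ and $n=15$. So $h^\vee\leq4$. For $E_8$ we have $h^\vee\leq12$ unless $S$ is $D_8$, $E_7A_1$ or $E_7$, and in these cases $h^\vee\leq18$. The case $S=E_7$ is excluded, because $n=57$.
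\end{proof}

\subsection{The growth estimate.}
We need the difference analogue of~\eqref{lld} due to Halburd and Korhonen~\cite[Lemma 2.3]{HK}. It implies that for a nonconstant meromorphic function $g$ with $g(0)\neq0,\infty$, and for fixed $s$, one has $m(r,g(t+s)/g(t))=O(r^{-1/2}T(3r,g))$ as $r\to\infty$. We apply it to $tF(t)$ and to its reciprocal. By Proposition~\ref{mero},
\begin{equation}\label{shift}
m\big(r,F(t+s)/F(t)\big)+m\big(r,F(t)/F(t+s)\big)=o(T(r)).
\end{equation}

\begin{prop}\label{growth}
Assume~\eqref{eq}, with $R$ of any type. If $R=G_2$, assume also that $F$ has no zeros. Then $\mu(r)=O(\log r)$.
\end{prop}
\begin{proof}
By Proposition~\ref{line} and Lemma~\ref{moh} we may assume that we are in the situation of Lemma~\ref{degrees}. Suppose that $\mu(r)$ is not $O(\log r)$.

{\bf 1.} Replace $y$ by $\varepsilon y$ in~\eqref{UV2}, with $y$ generic, and take the coefficient of $\varepsilon^0$. We get $F(2t)U_0(t)+V_0(t)=c$, where $U_0$ and $V_0$ are polynomials in $F,F',\ldots$ whose monomials have degrees at least $a$ and at least $1$ respectively. Where $|F(t)|\leq1$, this gives
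\[
|c|\leq D(t)\big(|F(2t)|\,|F(t)|^a+|F(t)|\big),
\]
with $D$ a polynomial in the $|F^{(i)}/F|$. One of the two terms on the right is at least $|c|/2$. In both cases
\[
a\log^+|1/F(t)|\leq\log^+|F(2t)|+a\log^+(2D(t)/|c|).
\]
By~\eqref{lld},
\begin{equation}\label{I}
a\,\mu(r)\leq m(2r)+O(\log r).
\end{equation}

{\bf 2.} We claim that along some sequence $r=2^jr_0$, $j\to\infty$, we have
\begin{equation}\label{small}
\log r=o(T(r)),\qquad\text{and}\quad r^2=o(T(r))\ \text{ if $F$ has a zero.}
\end{equation}
The first relation holds because $F$ is not rational. If $F$ has a zero, then $a\geq7$. So~\eqref{I} and Corollary~\ref{count} give $\mu(2r)\geq7\mu(r)-C\log r$ for $r\geq2$, with some $C>0$. Choose $r_0\geq2$ with $\mu(r_0)\geq C\log r_0$. By induction $\mu(2^jr_0)\geq6^j\mu(r_0)$, which proves the claim.

From now on $r$ runs through this sequence. By~\eqref{small} and Corollary~\ref{count}, the zeros of $F$ and of each of its translates contribute $o(T(r))$ to Jensen's formula, on the circles of radius $r$ and $2r$. In particular $\mu(r)=T(r)+o(T(r))$. Jensen's formula and~\eqref{shift} also give
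\begin{equation}\label{Nshift}
N(r,F(t+s))=N(r)+o(T(r))\qquad\text{for each fixed }s .
\end{equation}

{\bf 3.} The function $V(t,y)$ does depend on $y$. Otherwise $p_\theta(x)=p(\theta(x))$ for an even meromorphic function $p$. By~\eqref{euler} the sum of $p(\beta(x))$ over the long positive roots would be $n'c$. For a real regular $x$ and even $j$ we have $\sum\beta(x)^j>0$, so the Laurent expansion of $p$ reduces to a constant. This constant is $n'c/n''$, where $n''$ is the number of long positive roots. As $S$ contains a long root, $n'<n''$. Then $V_0=c-p$ is a nonzero constant, and Lemma~\ref{moh} contradicts our supposition.

Fix $y_1$ and $y_2$ such that the functions $U_i=U(t,y_i)$ and $V_i=V(t,y_i)$ are defined and $V_1\neq V_2$. From~\eqref{UV2} we obtain
\begin{equation}\label{two}
V_2-V_1=F(2t)(U_1-U_2),\qquad c\,(U_1-U_2)=U_1V_2-U_2V_1 .
\end{equation}

{\bf 4.} We estimate $U_1-U_2$ by Lemma~\ref{degrees}. Where $|F(t)|\leq1$ we use the second identity in~\eqref{two}, and elsewhere we use the bound $\kappa$. This gives
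\[
\log|U_1-U_2|\leq-(a+b)\log^+|1/F|+\kappa\log^+|F|+E(t),
\]
where the error $E$ is a constant plus a linear combination of the functions $\log^+|F(t+\beta(y_i))/F(t)|$. By~\eqref{shift} its mean value on $|t|=r$ is $o(T(r))$. The mean value of $\log|F(2t)|$ is $-N(2r)+o(T(r))$.

On the other hand, the poles of $V_2-V_1$ are among those of the $4a$ functions $F(t+\beta(y_i))$, counted with multiplicities. By Jensen's formula and~\eqref{Nshift}, the mean value of $\log|V_2-V_1|$ is at least $-4aN(r)+o(T(r))$. Substituting all this in the first identity in~\eqref{two}, we get
\[
-4aN(r)\leq-N(2r)-(a+b)\mu(r)+\kappa\,m(r)+o(T(r)).
\]
Since $m=T-N$ and $\mu=T+o(T)$, this means that
\begin{equation}\label{II}
0\leq N(2r)\leq(4a-\kappa)N(r)-(a+b-\kappa)T(r)+o(T(r)).
\end{equation}

{\bf 5.} By~\eqref{I} we have $m(2r)\geq(a+o(1))T(r)$. So $\sigma=N/m\geq0$ is defined for the large terms of our sequence, and $N/T=\sigma/(1+\sigma)$. Dividing~\eqref{II} by $m(2r)$ we obtain
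\[
\sigma(2r)\leq\frac{4a-\kappa}{a}\cdot\frac{\sigma(r)}{1+\sigma(r)}-\frac{a+b-\kappa}{a}+o(1).
\]
For $k\geq1$ and $\sigma\geq0$ one has $k\sigma/(1+\sigma)\leq\sigma+(\sqrt k-1)^2$. In the first three rows of the table the first coefficient is $2$ and the constant subtracted is at least $2/7$. In the last row they are $3$ and $6/7$. Since
\[
(\sqrt2-1)^2-\tfrac27<-\tfrac1{10},\qquad(\sqrt3-1)^2-\tfrac67<-\tfrac1{10},
\]
we get $\sigma(2r)\leq\sigma(r)-\frac1{10}$ for all large terms of the sequence. This is impossible, because $\sigma\geq0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The period relation.}

\begin{prop}\label{period}
Under the assumption~\eqref{eq} the function $F$ has a zero. For every zero $z$ the product $F(t)F(t+z)$ is a nonzero constant.
\end{prop}
\begin{proof}
Suppose that $F$ has no zeros. Then $f$ is entire, and by Proposition~\ref{growth} it is a polynomial. So $F$ tends to $0$ at infinity. Letting $x$ go to infinity along a regular line in~\eqref{eq}, we get $c=0$, a contradiction.

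Let $z$ be a zero. By Proposition~\ref{zeros} we may assume that $R\neq G_2$, and the function $g(t)=f(t)f(t+z)$ is entire. By Proposition~\ref{growth} the integral of $\log^+|f|$ over the disc $|t|<r$ is $O(r^2\log r)$. Hence the same is true for $\log^+|g|$. Since $\log^+|g|$ is subharmonic, $\log^+|g(t)|=O(\log|t|)$. So $g$ is a polynomial, of some degree $d$.

Suppose that $d\geq1$. We have $F(t+2z)/F(t)=g(t)/g(t+z)$. For $t$ outside a countable set it follows that
\[
\frac{F(t+2(j+1)z)}{F(t+2jz)}=1-\frac d{2j}+O(j^{-2}),\qquad j\to+\infty ,
\]
so $F(t+2jz)\to0$. Choose a vector $\lambda$ on which all positive roots take positive integer values. Put $x=x_0+2jz\lambda$ with $x_0$ generic. Then every $\Phi_w$ tends to $0$, and again $c=0$. Therefore $d=0$.
\end{proof}

\subsection{Identification of the genus.}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove $(2)\Rightarrow(3)$. As in Subsection~\ref{gen}, we apply the preceding results to one simple factor of $M$ of positive dimension.

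Fix a zero $z$ of $F$, and let $\Lambda$ be the set of poles. By Proposition~\ref{period} the set of zeros is $z+\Lambda$. For $\omega\in\Lambda$ we compare the period relations for the zeros $z$ and $z+\omega$, and obtain
\begin{equation}\label{chi}
F(t+\omega)=\chi(\omega)F(t)
\end{equation}
with a nonzero constant $\chi(\omega)$. Conversely, every $\omega$ with this property is a pole. So $\Lambda$ is a discrete subgroup of $\C$ and $\chi$ is a character. All poles and zeros are simple. Since $F$ is odd, $\chi(-\omega)=\chi(\omega)$, so $\chi=\pm1$. Also $2z\in\Lambda$ and $z\notin\Lambda$, so $\Lambda\neq0$.

Let $\Lambda=\Z\omega$, and put $u=\pi i/\omega$. The functions $F(t)$ and $u\coth(ut)$ have the same zeros and poles, and both have finite order. So their ratio is $e^{h(t)}$ for a polynomial $h$ with $h(0)=0$. By the period relation $h(t)+h(t+z)$ is constant, hence $h=0$. Thus $\LLL_f$ is a scaled signature.

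Let $\Lambda$ have rank two. Then $F^2$ is an even elliptic function with principal part $t^{-2}$ at its only pole. So $F^2=\wp(t)-e_1$, where $e_1=\wp(z)$ is one of the three half-period values $e_1,e_2,e_3$. The equation for $\wp$ gives $(F')^2=(F^2+e_1-e_2)(F^2+e_1-e_3)$. Hence $\LLL_f$ is elliptic.

We show that in this case $M$ is spin. Here we return to the whole space $M$, with $G$ simply connected. No elliptic function has just one simple pole, so $\chi(\omega)=-1$ for some $\omega\in\Lambda$. Let $\gamma$ belong to the coroot lattice $\Gamma$, and put $\Sigma=\beta_1+\ldots+\beta_n$. By~\eqref{chi}, the translation $x\mapsto x+\omega\gamma$ multiplies $\Phi_w$ by $(-1)^{(w\Sigma)(\gamma)}$. Average the identity $\Phi=\LLL_f(M)$ over $\gamma\in\Gamma/2\Gamma$. Since $\LLL_f(M)\neq0$, some $w\Sigma$ takes only even values on $\Gamma$, and then so does $\Sigma$. As $\Gamma=\pi_1(T^l)$, this means that the isotropy representation restricted to $T^l$ lifts to $Spin(2n)$. The map $\pi_1(T^l)\to\pi_1(H)$ is onto, so the isotropy representation of $H$ lifts as well. Therefore $M$ is spin.
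\end{proof}

\section{Other rigid genera on homogeneous spaces}

\subsection{Theta functions of higher genus.}
The Witten genus on the Cayley plane shows that Theorem~\ref{main} fails without the assumption $\LLL_f(M)\neq0$. In fact the vanishing solutions are not even confined to elliptic curves.

\begin{thm}\label{theta}
Let $\vartheta$ be a Riemann theta function of genus $g$ with an odd characteristic. Let $v\in\C^g$ satisfy $\partial_v\vartheta(0)=1$, and put $f(t)=\vartheta(tv)$. If $2k>2^g$, then $\LLL_f$ is rigid and equal to zero on
\[
M_k=SO(4k)/\underbrace{SO(4)\times\cdots\times SO(4)}_{k}.
\]
For a general odd series $f$ the equivariant genus of $M_k$ is not zero.
\end{thm}
\begin{proof}
The matrix $K_{ij}=f(x_i-x_j)f(x_i+x_j)$, $1\leq i,j\leq2k$, is skew-symmetric. Its entries do not change under changes of sign of the $x_i$. The product of $f(\beta(x))$ over the positive roots of $SO(4k)$ is $\prod_{i<j}K_{ij}$, and for the subgroup it is $K_{12}K_{34}\cdots K_{2k-1,2k}$. So~\eqref{loc} gives
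\[
\Phi=\pm\,2^{k-1}k!\;\mathrm{Pf}(K)\Big/\prod_{i<j}K_{ij}.
\]
At a generic point $x$ the values $f(x_i\pm x_j)$ of an odd polynomial can be prescribed arbitrarily, which proves the last assertion.

As a function of $\xi$, the product $\vartheta(\xi-\eta)\vartheta(\xi+\eta)$ lies in the space of theta functions of second order, which has dimension $2^g$, see~\cite{Mum}. So for $f(t)=\vartheta(tv)$ the matrix $K$ has rank at most $2^g<2k$, and its Pfaffian vanishes.
\end{proof}

\begin{rem}
For a diagonal period matrix the zeros of $f$ can be made a union of $g$ translated lattices of arbitrary shapes. For the elliptic genus and the Witten genus the zeros of $f$ form a group. So for $g\geq2$ the genera of Theorem~\ref{theta} are in general of neither kind.
\end{rem}

\subsection{The flag manifold $U(3)/T^3$.}
For a complex genus the series $f$ need not be odd, and in~\eqref{loc} the $\beta_i$ are the roots of an invariant almost complex structure~\cite{BuTe}. The known results on $S^6$ and on projective spaces suggest that a rigid complex genus which does not vanish should be a Krichever genus. This is false.

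\begin{thm}\label{flag}
Let $s(q^3-s)\neq0$, and uniformize the elliptic curve $Y^2=4X^3+(3qX+s)^2$ by $X=\wp(t)-\frac34q^2$, $Y=\wp'(t)$. The complex genus defined by
\[
\frac1{f(t)}=\frac{qX+s-Y}{2X}
\]
is rigid on $U(3)/T^3$ with its standard complex structure, and takes on it the value $3(q^3-s)\neq0$. It is not a Krichever genus.
\end{thm}
\begin{proof}
The even and odd parts of $1/f$ are $e=(qX+s)/2X$ and $o=-Y/2X$. Put $t_1=x_1-x_2$, $t_2=x_2-x_3$, $t_3=x_3-x_1$, and let a subscript $i$ denote the value at $t_i$. The weights at the six fixed points are $(\pm t_1,\pm t_2,\pm t_3)$, where the signs are not all equal. Hence
\[
\Phi=6e_1e_2e_3-2(e_1o_2o_3+o_1e_2o_3+o_1o_2e_3).
\]
Since $t_1+t_2+t_3=0$, the points $(X_i,Y_i)$ lie on a line $Y=\alpha X+\beta$. The elementary symmetric functions of the $X_i$ are therefore $(\alpha^2-9q^2)/4$, $(3qs-\alpha\beta)/2$ and $(\beta^2-s^2)/4$. From them we compute
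\begin{align*}
\prod_i(qX_i+s)&=\tfrac14qs^2\alpha^2-\tfrac12q^2s\alpha\beta+\tfrac14q^3\beta^2-q^3s^2+s^3,\\
\sum_{\text{cyclic}}(qX_1+s)Y_2Y_3&=\tfrac34qs^2\alpha^2-\tfrac32q^2s\alpha\beta+(3s-\tfrac94q^3)\beta^2 .
\end{align*}
It follows that $8X_1X_2X_3\,\Phi=6(q^3-s)(\beta^2-s^2)$, that is, $\Phi=3(q^3-s)$.

On the curve, $1/f$ has its poles at the origin and at the point $(0,-s)$, which has order three. So its poles in $\C$ do not form a group. For a Krichever genus, degenerate or not, they always do.
\end{proof}

\begin{rem}
The function $1/f$ in Theorem~\ref{flag} is elliptic with two simple poles, so this genus is a specialization of the genus introduced by Schreieder~\cite{Sch}. The classification of the complex genera which are rigid on a general homogeneous space remains open, and it has to include such solutions.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
M.~F.~Atiyah and F.~Hirzebruch, {\em Spin-manifolds and group actions}, Essays on Topology and Related Topics, Springer, 1970, 18--28.

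\bibitem{BH}
A.~Borel and F.~Hirzebruch, {\em Characteristic classes and homogeneous spaces I, II}, Amer.~J.~Math.~{\bf 80} (1958), 458--538; {\bf 81} (1959), 315--382.

\bibitem{BS}
A.~Borel and J.~de Siebenthal, {\em Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment.~Math.~Helv.~{\bf 23} (1949), 200--221.

\bibitem{BT}
R.~Bott and C.~H.~Taubes, {\em On the rigidity theorems of Witten}, J.~Amer.~Math.~Soc.~{\bf 2} (1989), 137--186.

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, {\sl Toric topology}, Mathematical Surveys and Monographs 204, American Mathematical Society, 2015.

\bibitem{BPR}
V.~M.~Buchstaber, T.~E.~Panov and N.~Ray, {\em Toric genera}, Internat.~Math.~Research Notices {\bf 16} (2010), 3207--3262.

\bibitem{BuTe}
V.~M.~Buchstaber and S.~Terzi\'c, {\em Toric genera of homogeneous spaces and their fibrations}, arXiv:1102.4165.

\bibitem{Bun}
E.~Yu.~Bunkova, {\em Hirzebruch functional equation: classification of solutions}, arXiv:1803.01398.

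\bibitem{Ch}
G.~S.~Chernykh, {\em On rigidity of complex Hirzebruch genera on $SU$-manifolds}, arXiv:2402.10049.

\bibitem{De}
A.~Dessai, {\em Some geometric properties of the Witten genus}, Contemp.~Math.~{\bf 504} (2009), 99--115.

\bibitem{FO}
B.~L.~Feigin and A.~V.~Odesskii, {\em Quantized moduli spaces of the bundles on the elliptic curve and their applications}, Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory, Kluwer, 2001, 123--137.

\bibitem{HK}
R.~G.~Halburd and R.~J.~Korhonen, {\em Difference analogue of the lemma on the logarithmic derivative with applications to difference equations}, J.~Math.~Anal.~Appl.~{\bf 314} (2006), 477--487; arXiv:math/0504245.

\bibitem{Hay}
W.~K.~Hayman, {\sl Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{HBJ}
F.~Hirzebruch, T.~Berger and R.~Jung, {\sl Manifolds and modular forms}, Aspects of Mathematics E20, Vieweg, 1992.

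\bibitem{HS}
F.~Hirzebruch and P.~Slodowy, {\em Elliptic genera, involutions, and homogeneous spin manifolds}, Geom.~Dedicata {\bf 35} (1990), 309--343.

\bibitem{KS}
M.~Kreck and S.~Stolz, {\em $\HH P^2$-bundles and elliptic homology}, Acta Math.~{\bf 171} (1993), 231--261.

\bibitem{Kr}
I.~M.~Krichever, {\em Generalized elliptic genera and Baker--Akhiezer functions}, Math.~Notes {\bf 47} (1990), 132--142.

\bibitem{Mac}
I.~G.~Macdonald, {\em The Poincar\'e series of a Coxeter group}, Math.~Ann.~{\bf 199} (1972), 161--174.

\bibitem{Mal}
B.~Malgrange, {\em Sur le th\'eor\`eme de Maillet}, Asymptotic Anal.~{\bf 2} (1989), 1--4.

\bibitem{McT}
C.~McTague, {\em The Cayley plane and the Witten genus}, arXiv:1006.0728.

\bibitem{Mo}
A.~Z.~Mohon'ko and V.~D.~Mohon'ko, {\em Estimates of the Nevanlinna characteristics of certain classes of meromorphic functions, and their applications to differential equations}, (Russian) Sibirsk.~Mat.~Zh.~{\bf 15} (1974), 1305--1322.

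\bibitem{Mum}
D.~Mumford, {\sl Tata lectures on theta I}, Birkh\"auser, 1983.

\bibitem{Och}
S.~Ochanine, {\em Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques}, Topology {\bf 26} (1987), 143--151.

\bibitem{Sch}
S.~Schreieder, {\em Dualization invariance and a new complex elliptic genus}, arXiv:1109.5394.

\end{thebibliography}

\end{document}
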